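\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Entire Two-Valued Minimal Graphs}
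\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-valued minimal graph of class $\calC^{1,\alpha}$ over all of $\R^4$ is a pair of hyperplanes in $\R^5$. This Bernstein theorem was known over $\R^2$ and $\R^3$. If the height of the branching set is bounded linearly from above or from below, as it is for every average-free graph, we prove the same over $\R^n$ for all $n\le 7$, and this range is sharp. We also show that arbitrary limits of two-valued minimal graphs have no singularities other than crossings and branch points, outside a set of codimension four.

The main step compares two bounds for the density of a stable branched cone in $\R^4$. If the cone is not flat, the area of its Gauss image forces the density to be at least $8$. If it is the cross-section of a limit of two-valued graphs, a calibration forces the density to be at most $3\pi/2$.
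\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A minimal hypersurface can have a tangent plane of multiplicity two at a point near which it does not separate into two smooth sheets. The model for such a \emph{branch point} is the graph of the two-valued harmonic function $\pm\operatorname{Re}(x_1+ix_2)^{3/2}$. A stable hypersurface without triple junctions is, near any branch point of this kind, the graph of a two-valued function of class $\calC^{1,1/2}$ \cite{MW24}. Two-valued minimal graphs therefore play the role for branched hypersurfaces that solutions of the minimal surface equation play for embedded ones.

Over bounded domains these graphs are plentiful. Simon and Wickramasekera \cite{SW07} constructed examples branching along a plane of codimension two. Franceschini, Mazzeo and Minter \cite{FMM26} constructed examples with stratified branching sets and new frequency values, whose boundary data may be large. The linearized problem has many solutions on the whole of $\R^n$ as well, among them the homogeneous functions of Taubes and Wu \cite{TW20} on which the examples of \cite{FMM26} are modelled, and the functions of Yan \cite{Yan25}, which branch along ellipsoids. The subject of this paper is whether a branched \emph{minimal} graph can be defined on all of $\R^n$.

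For single-valued functions this is the Bernstein problem. Entire minimal graphs over $\R^n$ are affine if $n\le7$ \cite{Fle62,DG65,Alm66,Sim68}, and need not be if $n\geq 8$ \cite{BDG69}. For two-valued functions, a Bernstein theorem was obtained by Rosales \cite{Ros16} when $n=2$ and by Hiesmayr \cite{Hie20} when $n=3$. To our knowledge the question was open in each of the dimensions $4\le n\le 7$.

A new difficulty appears at $n=4$. The classical scheme reduces the problem over $\R^n$ to the classification of stable minimal cones in $\R^n$. The link of a minimal cone in $\R^3$ consists of geodesic arcs, but the link of a cone in $\R^4$ is a curved surface, which may now have branch points. These enter Almgren's Gauss--Bonnet argument \cite{Alm66} with the wrong sign. They also obstruct the argument of Simons \cite{Sim68}, since its test function $|A|$ blows up like the inverse square root of the distance to the branching set. The classification in fact fails: Wang and Zhang \cite{WZ26} have constructed a non-flat stable branched minimal cone in $\R^4$. Stability alone therefore cannot give the classification, and the number of sheets has to be used.

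\subsection{Main results}
We prove three results. Precise definitions are given in Section \ref{sec:limits}.

\begin{itemize}
\item[(a)] \emph{If $n\le4$, every entire two-valued minimal graph over $\R^n$ is a pair of hyperplanes.} Nothing is assumed about the growth of the graph or the shape of its branching set. This is Theorem \ref{thm:bernstein}.

\item[(b)] \emph{The same holds for $n\le7$ if the branch points $(x,t)\in\R^n\times\R$ satisfy $t\le C(1+|x|)$, or if they satisfy $t\ge -C(1+|x|)$.} This is Theorem \ref{thm:seven}. It applies to graphs with compact branching set, and to all average-free graphs, which is the class studied in \cite{FMM26}. For these classes the Bernstein theorem thus holds exactly when $n\le 7$.

\item[(c)] \emph{Any limit of two-valued minimal graphs is locally a smooth hypersurface, a transverse pair of smooth hypersurfaces, or a two-valued $\calC^{1,1/2}$ graph over some hyperplane, outside a closed set of dimension at most $n-4$. This set is empty if $n\le4$.} No bound on the slopes is required. This is Theorem \ref{thm:limits}. For general stable branched hypersurfaces, the example in \cite{WZ26} shows that one cannot do better than $n-3$.
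\end{itemize}

All three rest on the study of cones in Sections \ref{sec:limits} and \ref{sec:cones}. The key point is the following. Let $\Sigma\subset S^3$ be the link of a stable branched cone which is not flat. Its Gauss map parametrizes another minimal surface in $S^3$, and this has area at least $4\pi$ regardless of the branch points. Together with stability this gives
\[
8\pi\le\int_\Sigma|A|^2\le\frac14\,|\Sigma| .
\]
If the cone arises from two-valued graphs, the normals of the two sheets provide a calibration, from which $|\Sigma|\le6\pi^2$. Since $6\pi^2<32\pi$, no such cone exists.

\subsection{Comments}
Several of the ingredients are classical. The passage to cones and the splitting of a vertical line go back to Fleming \cite{Fle62} and De Giorgi \cite{DG65}. The Gauss image of a minimal surface in $S^3$ is Lawson's polar surface \cite{Law70}, which is also used in the construction of \cite{WZ26}. Our lower bound for its area is the argument of Li and Yau \cite{LY82}.

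The closest earlier work is \cite{Hie20}, where stability, area bounds and the regularity theory near points of density two are used to describe tangent cones at infinity for $n\le6$, and where these cones are classified combinatorially for $n=3$. Section \ref{sec:limits} covers some of the same ground, but no result of that paper is used. We keep track of orientations in the limit, which allows the possible unions of hyperplanes to be determined in every dimension from two integral inequalities. In particular we obtain a short proof of the case $n=3$. The deep results that we quote are the regularity theorems of \cite{MW24,KW21}, and for (b) those of \cite{Sim68,SS81}.

We do not settle the unrestricted problem for $n=5,6,7$. By (b), a counterexample in these dimensions must have a branching set whose height grows faster than linearly both upwards and downwards. Our lower bound for the total curvature is special to surfaces, and we do not know what should replace it for links of higher dimension.

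\section{Limits of Two-Valued Graphs}\label{sec:limits}

In this section we collect the properties of two-valued minimal graphs which pass to the limit when the slope is not controlled. We then describe the limit near points where it has a tangent cone made of hyperplanes.

\subsection{Setup}
Throughout, $n\ge2$, points of $\R^{n+1}$ are written $X=(x,t)\in\R^n\times\R$, and $e=(0,1)$ is the vertical unit vector. We write $\omega_d$ for the volume of the unit ball in $\R^d$, and $\calA_2(\R)$ for the space of unordered pairs of real numbers.

\begin{defn}
A \emph{two-valued minimal graph} over an open set $\Omega\subset\R^n$ is the graph $G$ of a function $u=\{u_1,u_2\}\in\calC^{1,\alpha}_{\mathrm{loc}}(\Omega;\calA_2(\R))$, for some $\alpha\in(0,1]$, which is stationary as a varifold in $\Omega\times\R$. Here $G$ is given multiplicity two where $u_1=u_2$. The graph is \emph{entire} if $\Omega=\R^n$, and \emph{average-free} if $u_1+u_2=0$.

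The \emph{branching set} $\calB\subset\Omega$ is the closed set of points near which $u$ is not a pair of single-valued $\calC^1$ functions. The two values agree on $\calB$, and the points of $G$ above $\calB$ are its \emph{branch points}.
\end{defn}

We use the following facts, for which see \cite{SW16} and \cite[Section 2.3 and Theorem C]{KW21}. Near each point of $\Omega\setminus\calB$, the function $u$ is a pair of analytic solutions of the minimal surface equation. The set $\calB$ has $\sigma$-finite $\calH^{n-2}$ measure.

It follows that $\calB$ has zero $2$-capacity \cite[Section 4.7]{EG92}. Thus, given a compact set $K\subset\Omega$, there are Lipschitz functions $0\le\eta_k\le1$ on $\Omega$, each vanishing near $\calB\cap K$, such that $\eta_k\to1$ almost everywhere and $\int_K|\nabla\eta_k|^2\to0$. Since the slope of $G$ is locally bounded, these also serve as cutoff functions on $G$.

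The sheets over $\Omega\setminus\calB$ form a smooth immersed minimal hypersurface $M$. Its upward unit normal $\nu$ and second fundamental form $A$ satisfy $\Delta_M\nu=-|A|^2\nu$. As $\nu\cdot e$ is a positive Jacobi field, $M$ is stable as an immersion. Finally, let
\[
w(x,t):=\#\{i: u_i(x)>t\}\in\{0,1,2\}.
\]

\begin{lemma}\label{lem:basic}
Let $\phi\in\calC^2_c(\Omega\times\R)$, $Y\in\calC^1_c(\Omega\times\R;\R^{n+1})$ and $f\in\calC^1(S^n)$. Then
\begin{align}
\int_M|A|^2\phi^2&\le\int_M|\nabla^M\phi|^2,\label{eq:stab}\\
\int_M f(\nu)\dv_MY&=-\int_MY\cdot\nabla^M(f\circ\nu),\label{eq:ibp}\\
\int_M|A|^2(\nu\cdot e)\,\phi&=-\int_M(\nu\cdot e)\dv_M\nabla\phi.\label{eq:jacobi}
\end{align}
Furthermore, for every Lipschitz function $\phi\ge0$ with compact support in $\Omega\times\R$,
\begin{equation}\label{eq:fill}
\int_M\phi\le\min\left\{\int w\,|\nabla\phi|\,dX,\ \int(2-w)\,|\nabla\phi|\,dX\right\}.
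\end{equation}
\end{lemma}

\begin{proof}
Apply the stability inequality to $\eta_k\phi$ and let $k\to\infty$ to get \eqref{eq:stab}. In particular $|A|$ is locally square integrable, also across the branch points. The divergence theorem for $\eta_kf(\nu)Y$ then gives \eqref{eq:ibp}. Multiplying the equation for $\nu\cdot e$ by $\eta_k\phi$ gives
\[
\int_M|A|^2(\nu\cdot e)\phi=\int_M\nabla^M(\nu\cdot e)\cdot\nabla\phi,
\]
and \eqref{eq:jacobi} follows from \eqref{eq:ibp} with $Y=\nabla\phi$.

For \eqref{eq:fill}, extend the normal $\nu_i$ of each local sheet to be independent of $t$. The minimal surface equation says that $\dv\nu_i=0$. The vector fields
\[
\xi:=\sum_{i=1}^2\one_{\{t<u_i\}}\,\nu_i,\qquad \xi':=\sum_{i=1}^2\one_{\{t>u_i\}}\,\nu_i
\]
do not depend on the labelling of the sheets, and $|\xi|\le w$, $|\xi'|\le2-w$ almost everywhere. Over $\Omega\setminus\calB$, both $-\dv\xi$ and $\dv\xi'$ are equal to the area measure of $M$. Test these identities against $\eta_k\phi$ and let $k\to\infty$.
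\end{proof}

\subsection{Limits and their tangent cones}
We regard $G$ as an oriented varifold, namely as the measure on $(\Omega\times\R)\times S^n$ obtained by pushing forward the area of $M$ by the map $(X,\nu)$. As a current, $G$ is a boundary, since $Dw=-\nu\,\calH^n|_M$. Adding the two inequalities in \eqref{eq:fill} gives $\int_M\phi\le\int|\nabla\phi|$. Hence the area of $G$ in any ball contained in $\Omega\times\R$ is at most the area of the bounding sphere.

Let $G_j$ be two-valued minimal graphs, such that each compact subset of $\Omega$ lies in the domain of $G_j$ for large $j$. We apply the compactness theorem for oriented integral varifolds \cite[Theorem 3.1]{Hut86}, which requires local bounds on the mass, first variation and boundary, and also the compactness theorem for $BV$ functions. After passing to a subsequence, $G_j\to V$ as measures and $w_j\to w$ in $L^1_{\mathrm{loc}}$. Here $V$ is stationary and is carried by a countably $n$-rectifiable set, at almost every point of which the two unit normals $\pm\nu$ have integer multiplicities $\theta_\pm\ge0$. On this set,
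\begin{equation}\label{eq:VW}
\|V\|=(\theta_++\theta_-)\,\calH^n,\qquad Dw=-(\theta_+-\theta_-)\,\nu\,\calH^n .
\end{equation}
We call $V$, with the function $w$ understood, a \emph{limit}. It satisfies \eqref{eq:fill} with $\int\phi\,d\|V\|$ on the left.

By \eqref{eq:VW}, the pair $(\|V\|,w)$ determines $V$. Suppose that $\|V\|$ is invariant under translations in a direction $y$, or is homogeneous under dilations. Then $\nu\perp y$, respectively $\nu\perp X$, almost everywhere. Hence $w$ has the same symmetry, and so does the oriented varifold $V$.

\begin{defn}
We write $\calL$ for the class of limits with $\Omega=\R^n$. A \emph{cone} is a dilation invariant element of $\calL$, and its \emph{spine} is the subspace of translations which preserve it. A cone is \emph{flat} if it is a finite, possibly empty, sum $[\nu_1]+\dots+[\nu_k]$, where $[\nu]$ is the hyperplane $\nu^\perp$ oriented by $\nu$. Repetitions are allowed.
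\end{defn}

A diagonal argument shows that $\calL$ is closed under translations, dilations and convergence. It also shows that every tangent cone of a limit lies in $\calL$, as does every tangent cone at infinity of an element of $\calL$. If $V$ is a cone with spine $S$ and $P\notin S$, the spine of a tangent cone at $P$ contains $S+\R P$.

Suppose that $V=C\times S$, where $S$ is a subspace of the spine and $C$ lies in $E=S^\perp$. Write $X=(z,y)\in E\times S$. Using $\phi=\zeta(z)\chi(y/R)$ in \eqref{eq:fill} and letting $R\to\infty$, we find that
\begin{equation}\label{eq:fillE}
\int\zeta\,d\|C\|\le\min\left\{\int_Ew\,|\nabla\zeta|,\ \int_E(2-w)\,|\nabla\zeta|\right\}
\end{equation}
for all Lipschitz $\zeta\ge0$ with compact support in $E$. Adding the two inequalities and approximating $\one_K$ gives
\begin{equation}\label{eq:convex}
\|C\|(K)\le|\del K|\qquad\text{for every compact convex body }K\subset E .
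\end{equation}

\subsection{Flat cones}
We begin with a criterion for part of a cone to be flat.

\begin{lemma}\label{lem:criterion}
Let $V=\lim G_j$ be a cone and let $h\ge0$ be a continuous function on $S^n$. Suppose that $\int_{M_j\cap K}h(\nu)|A|^2\to0$ for every compact $K\subset\R^{n+1}$. Then the restriction $V'$ of $V$ to $\{h(\nu)>0\}$ is a finite sum of oriented hyperplanes through the origin.
\end{lemma}

\begin{proof}
Let $f$ have compact support in $\{h>0\}$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:ibp} for $G_j$ tends to zero, so
\[
\int f(\nu)\dv_{\nu^\perp}Y\,dV=0\qquad\text{for all }Y.
\]
Disintegrate $V'$ with respect to $\nu$. This identity says that almost every conditional measure is invariant under translations along $\nu^\perp$. It is also concentrated on $\nu^\perp$, because $\nu\cdot X=0$ on a cone. Hence $V'=\int[\nu]\,d\mu(\nu)$ for a finite measure $\mu$ on $S^n$.

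The blow-up of $V'$ at a point $X$ is $\int_{\{\nu\perp X\}}[\nu]\,d\mu(\nu)$. At $\|V'\|$-almost every $X$ it is also a nonzero integer combination of two opposite hyperplanes. Thus $\|V'\|$ is carried by the hyperplanes of those atoms of $\mu$ which have mass at least one. There are finitely many of these, so $\mu$ is a finite sum of atoms with integer masses.
\end{proof}

\begin{lemma}\label{lem:codim2}
A cone whose spine has dimension at least $n-2$ is flat.
\end{lemma}

\begin{proof}
Write $V=\lim G_j=C\times S$ with $\dim S=n-2$, so that $C$ is a two-dimensional cone. Fix $\rho,\delta>0$. As $C$ has quadratic area growth, there is a logarithmic cutoff function $\zeta$, equal to $1$ on $B_\rho$, with $\int|\nabla\zeta|^2d\|C\|\le\delta$. Let $\chi$ be a fixed cutoff function on $S$ equal to $1$ on the unit ball, and put $\phi=\zeta(z)\chi(y/R)$ with $R>2\rho$. By \eqref{eq:stab},
\[
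\limsup_{j\to\infty}\int_{M_j}|A|^2\phi^2\le c(n)\,\delta R^{n-2}+c(\zeta,V)\,R^{n-4}.
\]
Averaging over $y\in S\cap B_{R/2}$, we find points $y_j$ in this set with
\[
\limsup_{j\to\infty}\int_{M_j\cap B_\rho(y_j)}|A|^2\le(2\rho)^{n-2}\big(c(n)\,\delta+c(\zeta,V)R^{-2}\big).
\]
The right side can be made as small as we like, and the graphs $G_j-y_j$ still converge to $V$. A diagonal sequence as $\rho\to\infty$ therefore satisfies the hypothesis of Lemma \ref{lem:criterion} with $h=1$.
\end{proof}

The next lemma determines how many hyperplanes can occur. The bound is not automatic, since many vertical hyperplanes can be arranged so that $w$ takes only the values $0$, $1$ and $2$.

\begin{lemma}\label{lem:two}
If $V=[\nu_1]+\dots+[\nu_k]$ lies in $\calL$, then $k\le2$.
\end{lemma}

\begin{proof}
Suppose that $k\ge3$. Let $E$ be the span of $\nu_1,\nu_2,\nu_3$, and let $d\le3$ be its dimension. Passing to the tangent cone at a generic point of $E^\perp$ removes precisely those hyperplanes whose normals are not in $E$. We may therefore assume that all $\nu_i$ lie in $E$, still with $k\ge3$.

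By \eqref{eq:VW}, $w=c+\sum_i\one_{\{\nu_i\cdot X<0\}}$ for an integer $c$. The mean of $w$ over the unit sphere of $E$ is thus $\bar w=c+k/2$. Letting $\zeta$ approximate the characteristic function of the unit ball in \eqref{eq:fillE}, we get
\[
k\le\frac{d\,\omega_d}{\omega_{d-1}}\,\min\{\bar w,2-\bar w\}.
\]
The first factor is $2$, $\pi$ or $4$, according as $d=1$, $2$ or $3$. The second factor must be positive, so it is $1/2$ for odd $k$ and $1$ for even $k$. The only remaining possibility is $k=4$ and $d=3$.

In that case let $K$ be the closed unit ball of $E$ with a small cap sliced off, chosen so that the cap misses the four planes. Then $\|C\|(K)=4\pi>|\del K|$, which contradicts \eqref{eq:convex}.
\end{proof}

We also need a version of De Giorgi's splitting theorem. It requires no regularity of the cone.

\begin{lemma}\label{lem:split}
Every cone $V$ decomposes as $V=V_++V_0$, where $V_+$ is a finite sum of non-vertical oriented hyperplanes and $V_0$ is a cone whose spine contains $e$. Moreover, $V_0$ is the tangent cone of $V$ at each of the points $\pm e$.
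\end{lemma}

\begin{proof}
Let $V=\lim G_j$, and let $\phi=\phi(r)\ge0$ be a radial cutoff function equal to $1$ on a given ball about the origin. On the cone, $\dv_{\nu^\perp}\nabla\phi=r^{1-n}(r^{n-1}\phi')'$. The measure $V$ is the product of $r^{n-1}dr$ with a measure in the variables $(X/r,\nu)$. Hence \eqref{eq:jacobi} gives
\[
\lim_{j\to\infty}\int_{M_j}|A|^2(\nu\cdot e)\phi=-\mathrm{const}\cdot\int_0^\infty(r^{n-1}\phi')'\,dr=0 .
\]
By Lemma \ref{lem:criterion}, the restriction $V_+$ of $V$ to $\{\nu\cdot e>0\}$ is a finite sum $\sum_i[\nu_i]$.

The remainder $V_0$ is stationary, and $e$ is tangent to it. Testing stationarity with vector fields $\psi e$ shows that $\|V_0\|$ is invariant under vertical translations. By \eqref{eq:VW}, the function $w-\sum_i\one_{\{\nu_i\cdot X<0\}}$ is independent of $t$. Thus $V_0$ is invariant as an oriented varifold. The hyperplanes of $V_+$ do not contain $\pm e$, so $V_0$ is the tangent cone of $V$ at these points. In particular $V_0\in\calL$.
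\end{proof}

\subsection{Regularity near flat points}
Write $\reg V$ for the smoothly embedded part of $\spt\|V\|$, and $\sing V$ for the rest.

\begin{lemma}\label{lem:stablimit}
If $V$ is a limit, then for all $\phi\in\calC^2_c(\Omega\times\R)$,
\[
\int_{\reg V}|A|^2\phi^2\,d\|V\|\le\int|\nabla^V\phi|^2\,d\|V\| .
\]
\end{lemma}

\begin{proof}
Let $\Pi=I-\nu\otimes\nu$, so that $|\nabla^M\Pi|^2=2|A|^2$. Let $T=(T_{abc})$ be a smooth tensor field with compact support disjoint from $\sing V$. By \eqref{eq:ibp}, summing over repeated indices,
\[
\int_{M_j}\phi\,T_{abc}\nabla^M_a\Pi_{bc}=-\int_{M_j}\Pi_{bc}\,\Pi_{al}\,\del_l(\phi\,T_{abc}).
\]
The same identity holds on $\reg V$, which is minimal and has locally constant multiplicity. The right sides converge, so the left sides do too. By the Cauchy--Schwarz inequality and \eqref{eq:stab},
\[
\int_{\reg V}\phi\,T\cdot\nabla^V\Pi\,d\|V\|\le\Big(2\int|\nabla^V\phi|^2\,d\|V\|\Big)^{1/2}\,\|T\|_{L^2(\|V\|)}.
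\]
Now take the supremum over $T$.
\end{proof}

We quote the following result of Minter and Wickramasekera \cite[Theorems A--C]{MW24}; see also \cite[Theorem D]{KW21}. A \emph{triple junction} is a point near which a varifold is the sum of three $\calC^{1,\alpha}$ hypersurfaces-with-boundary meeting only along their common boundary.

\begin{theorem}[\cite{MW24}]\label{thm:MW}
Let $W$ be a stationary integral $n$-varifold in an open subset of $\R^{n+1}$, with stable regular part and no triple junctions. If a tangent cone at $P$ is a pair of transverse hyperplanes of multiplicity one, then near $P$ the varifold is the sum of two transverse smooth minimal disks. If a tangent cone at $P$ is a hyperplane of multiplicity two, then near $P$ it is a two-valued minimal graph of class $\calC^{1,1/2}$ over that hyperplane.
\end{theorem}

\begin{prop}\label{prop:regular}
Let $V$ be a limit, and suppose that some tangent cone at $P\in\spt\|V\|$ is flat. Then near $P$ the underlying unoriented varifold is one of the following:
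\begin{enumerate}
\item[(i)] a smooth minimal disk of multiplicity one;
\item[(ii)] the sum of two transverse smooth minimal disks;
\item[(iii)] a two-valued minimal graph of class $\calC^{1,1/2}$ over some hyperplane.
\end{enumerate}
Away from the branch points in \textup{(iii)}, the oriented varifold $V$ is locally a sum of one or two oriented smooth minimal disks.
\end{prop}

\begin{proof}
The tangent cone at a triple junction has a spine of dimension $n-1$ and density $3/2$. By Lemma \ref{lem:codim2}, $V$ has no such points. Its regular part is stable by Lemma \ref{lem:stablimit}. The flat tangent cone at $P$ has one or two hyperplanes by Lemma \ref{lem:two}. Allard's theorem \cite{All72} and Theorem \ref{thm:MW} now give (i)--(iii).

It remains to check the orientations. On $\reg V$, the multiplicities $\theta_\pm$ are locally constant by \eqref{eq:VW}, since $w$ is locally constant on either side. So we need only consider two distinct disks $D_1$ and $D_2$. The orientation of $D_1$ is locally constant on $D_1\setminus D_2$. At a point where the disks meet transversely, the oriented tangent cone is flat by Lemma \ref{lem:codim2}, so the orientation of $D_1$ does not change across $D_2$. The points of tangency form a closed set of dimension at most $n-2$ \cite{HS89}, which does not disconnect $D_1$. Hence the orientation of $D_1$ is constant, and likewise for $D_2$.
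\end{proof}

\section{Three-Dimensional Cones}\label{sec:cones}

In this section we improve Lemma \ref{lem:codim2} by one dimension. This is where branched links first appear.

\subsection{Total curvature of branched surfaces in $S^3$}
The following estimate does not involve the genus or the number of branch points.

\begin{prop}\label{prop:gap}
Let $Z\subset S^3$ be compact and countable. Let $\Sigma$ be an oriented minimal surface, not necessarily connected, which is properly immersed in $S^3\setminus Z$. Suppose that $|\Sigma\cap B_r(p)|\le cr^2$ for all $p$ and $r$. Then either $A\equiv0$ or
\[
\int_\Sigma|A|^2\ge8\pi .
\]
\end{prop}

\begin{proof}
We may assume that the integral is finite. Place a logarithmic cutoff function around each point of $Z$, with summable energies, and pass to a finite subcover. This gives Lipschitz functions $0\le\eta_k\le1$ with compact support in $\Sigma$, such that $\eta_k\to1$ almost everywhere and $\int_\Sigma|\nabla\eta_k|^2\to0$.

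Let $\nu:\Sigma\to S^3$ be the unit normal, so that $\Delta\nu=-|A|^2\nu$. The differential of $\nu$ is $-A$, which is a symmetric trace-free $2\times2$ matrix. Hence $\nu$ is weakly conformal, with area element $\frac12|A|^2$.

Suppose that $A(p)\ne0$, and put $a=\nu(p)$ and $f=\nu\cdot a$. Then
\[
\Delta f=-|A|^2f,\qquad|\nabla f|^2\le\tfrac12|A|^2(1-f^2).
\]
For $\delta>0$, the function $g=\log(1+\delta-f)$ therefore satisfies
\[
\Delta g\ge\frac{|A|^2}{2}\cdot\frac{2f(1+\delta-f)-(1-f^2)}{(1+\delta-f)^2}
=\frac{|A|^2}{2}\left(\frac{2\delta+\delta^2}{(1+\delta-f)^2}-1\right).
\]
For fixed $\delta$, both $|\nabla g|^2$ and $|\Delta g|$ are bounded by a multiple of $|A|^2$. Using the cutoff functions $\eta_k$ we get $\int_\Sigma\Delta g=0$.

Choose a small disk $D$ about $p$ on which $\nu$ is an embedding. Since $1-f=\frac12|\nu-a|^2$, we obtain
\[
\frac12\int_\Sigma|A|^2\ge\int_{\nu(D)}\frac{2\delta}{(\delta+\frac12|y-a|^2)^2}\,d\calH^2(y).
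\]
As $\delta\to0$, the right side converges to $\int_{\R^2}2\,(1+\frac12|y|^2)^{-2}dy=4\pi$.
\end{proof}

\subsection{Classification}
We now compare this with stability and with the area bound \eqref{eq:convex}.

\begin{theorem}\label{thm:cones}
A cone in $\calL$ whose spine has dimension at least $n-3$ is flat.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:codim2} we may assume that $V=C\times S$, where $S$ is the spine, $\dim S=n-3$, and $C$ is a three-dimensional cone in $E=S^\perp\cong\R^4$. By the same lemma, all tangent cones at points outside $S$ are flat. Thus Proposition \ref{prop:regular} applies at every point of $\spt\|V\|\setminus S$.

The set of branch points of $V$ outside $S$ is relatively closed, and is invariant under dilations and under translations along $S$. It is therefore determined by a compact set $Z\subset S^3\subset E$. Each point of $Z$ contributes a half-space of dimension $n-2$, and these half-spaces are disjoint. The branch points have $\sigma$-finite $\calH^{n-2}$ measure, so $Z$ is countable.

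Away from the branch points and from $S$, the oriented disks of Proposition \ref{prop:regular} are analytic, and their germs form an oriented immersed hypersurface. We take two copies of any component which has multiplicity two. The dilations and the translations along $S$ are tangent to this hypersurface. Consequently $C$ is the cone over an oriented minimal surface $\Sigma$ which is properly immersed in $S^3\setminus Z$. The bound $\|V\|(B_r(X))\le c(n)r^n$ gives the area growth required in Proposition \ref{prop:gap}.

Apply Lemma \ref{lem:stablimit} with $\phi=\psi(|z|)\chi(y/R)$, where $\psi\in\calC^2_c(0,\infty)$, and let $R\to\infty$. The set $\sing V$ has measure zero, so
\[
\int_\Sigma|A|^2\int_0^\infty\psi^2\,dr\le|\Sigma|\int_0^\infty(\psi')^2r^2\,dr .
\]
The infimum of $\int(\psi')^2r^2\,dr\big/\int\psi^2\,dr$ is the Hardy constant $1/4$. Hence
\begin{equation}\label{eq:hardy}
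\int_\Sigma|A|^2\le\frac14|\Sigma| .
\end{equation}
Next, \eqref{eq:convex} for the unit ball of $E$ says that $\frac13|\Sigma|\le|S^3|=2\pi^2$. Therefore
\[
\int_\Sigma|A|^2\le\frac{3\pi^2}{2}<8\pi ,
\]
and Proposition \ref{prop:gap} gives $A\equiv0$.

Each component of $\Sigma$ now has constant normal, and maps by a proper local isometry into a great sphere with the points of $Z$ removed. This punctured sphere is connected, so the map is a finite covering. There are finitely many components, since $|\Sigma|<\infty$. Thus $V$ is a finite sum of oriented hyperplanes.
\end{proof}

\begin{remark}
Proposition \ref{prop:gap} and \eqref{eq:hardy} make no reference to graphs. They show that any non-flat stable cone over a closed oriented branched minimal surface in $S^3$ has density $|\Sigma|/4\pi\ge8$ at its vertex.
\end{remark}

\subsection{The singular set of a limit}
The classification has the following consequence.

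\begin{theorem}\label{thm:limits}
If $n\le4$, then every cone in $\calL$ is flat.

For any $n\ge2$, let $V$ be a limit of two-valued minimal graphs over $\Omega\subset\R^n$. Then there is a relatively closed set $\calS\subset\spt\|V\|$ such that $V$ has one of the forms \textup{(i)--(iii)} of Proposition \ref{prop:regular} near every point of $\spt\|V\|\setminus\calS$. The set $\calS$ is empty if $n\le4$, and has Hausdorff dimension at most $n-4$ if $n\ge5$.
\end{theorem}

\begin{proof}
Let $n\le4$, and decompose a cone as $V_++V_0$ by Lemma \ref{lem:split}. The spine of $V_0$ contains $e$, so it has dimension at least $1\ge n-3$. By Theorem \ref{thm:cones}, $V_0$ is flat, and hence so is the original cone.

Let $\calS$ be the set of points of $\spt\|V\|$ near which $V$ has none of the forms (i)--(iii). It is relatively closed, and by Proposition \ref{prop:regular} no tangent cone at a point of $\calS$ is flat. Thus $\calS$ is empty if $n\le4$. In general, Theorem \ref{thm:cones} shows that every tangent cone at a point of $\calS$ has a spine of dimension at most $n-4$. By Almgren's stratification theorem \cite{Whi97}, the set of points with this property has dimension at most $n-4$.
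\end{proof}

\section{Entire Graphs}\label{sec:entire}

In this section we prove the two Bernstein theorems. We say that $u$ is \emph{affine} if $u=\{\ell_1,\ell_2\}$ for two affine functions, which may be equal.

\begin{theorem}\label{thm:bernstein}
If $n\le4$, then every entire two-valued minimal graph over $\R^n$ is the graph of an affine function.
\end{theorem}

\begin{theorem}\label{thm:seven}
Let $n\le7$, and let $G$ be an entire two-valued minimal graph over $\R^n$. Suppose there is a constant $c$ such that either all branch points $(x,t)$ of $G$ satisfy $t\le c(1+|x|)$, or all of them satisfy $t\ge-c(1+|x|)$. Then $G$ is the graph of an affine function.
\end{theorem}

The branch points of an average-free graph lie in $\{t=0\}$, so Theorem \ref{thm:seven} applies to it. The restriction $n\le7$ cannot be weakened. Indeed, if $v$ is a non-affine entire solution of the minimal surface equation on $\R^n$ with $n\ge8$ \cite{BDG69}, then $\{\pm v\}$ is average-free and has no branch points.

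\subsection{Proof of Theorem \ref{thm:bernstein}}
The following lemma holds in every dimension.

\begin{lemma}\label{lem:rigid}
If an entire two-valued minimal graph $G$ has a flat tangent cone at infinity, then $u$ is affine.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, the density of $G$ at infinity is at most $2$. Suppose that the two values of $u$ agree at some point. Then $G$ has density $2$ at the corresponding point of the graph, so by the monotonicity formula it is a cone with vertex there. It is therefore a translate of its tangent cone at infinity, and $u$ is affine.

If the two values never agree, then $G$ is the sum of two smooth entire minimal graphs. Each has density at least $1$ at infinity, and hence exactly $1$. By the monotonicity formula again, both are hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
A subsequence of the dilations $j^{-1}G$ converges to a cone in $\calL$. This cone is flat by Theorem \ref{thm:limits}, and Lemma \ref{lem:rigid} applies.
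\end{proof}

\subsection{Limits of unbranched graphs}
Let $\calL^0\subset\calL$ consist of the limits of sequences $G_j$ for which each compact subset of $\R^{n+1}$ is free of branch points of $G_j$ when $j$ is large. This class is also closed under translations, dilations and convergence. To study it we use two classical results.

\begin{enumerate}
\item[(1)] (Simons \cite{Sim68}.) Let $3\le d\le6$, and let $\Sigma$ be a closed, two-sided, immersed minimal hypersurface of $S^d$. If the cone over $\Sigma$ is stable, then $\Sigma$ is totally geodesic.

\item[(2)] (Schoen--Simon \cite{SS81}.) A varifold limit of smooth, properly embedded, stable minimal hypersurfaces in $\R^{n+1}$ with locally bounded areas is smooth and embedded outside a closed set of dimension at most $n-7$, which is empty if $n\le 6$. Away from this set the convergence is smooth, possibly with multiplicity.
\end{enumerate}

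The sheets of our graphs may cross, so (2) does not apply to them directly.

\begin{lemma}\label{lem:curv}
Let $n\le7$, and let $G_j\to V$ be a sequence as in the definition of $\calL^0$. If the density of $V$ at $P$ is at most $2$, then the second fundamental forms of the $G_j$ are uniformly bounded near $P$ for large $j$.
\end{lemma}

\begin{proof}
Suppose not. The usual point selection gives, along a subsequence, points $X_j\to P$ and factors $\lambda_j\to\infty$ such that $\lambda_j(G_j-X_j)$ has $|A|=1$ at a point over the origin and $|A|\le2$ on balls which exhaust $\R^{n+1}$. These hypersurfaces subconverge smoothly to a complete, properly immersed, stable minimal hypersurface $N$, with $|A|=1$ at that point. As a varifold, counted with multiplicity, $N$ lies in $\calL$. By the monotonicity formula its density at infinity is at most $2$.

If $N$ had a point of density at least $2$, it would be a cone with vertex at that point. As it is smoothly immersed, it would then be a union of hyperplanes, which it is not. Hence $N$ is embedded with multiplicity one.

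Let $W=\lim R_i^{-1}N$ be a tangent cone at infinity. By (2), $\sing W$ has dimension at most $0$. It is invariant under dilations, so $e\notin\sing W$. The cone $W_0$ of Lemma \ref{lem:split} is thus either zero or supported in a hyperplane. It is flat by Lemma \ref{lem:codim2}, and so $W$ is flat. Two distinct hyperplanes would give a singular set of dimension $n-1\ge1$, so $W$ is supported in a single hyperplane. By (2), $R_i^{-1}N$ converges smoothly near the origin. This is impossible, since its second fundamental form has length $R_i\to\infty$ there.
\end{proof}

\begin{prop}\label{prop:unbranched}
If $n\le7$, then every cone in $\calL^0$ is flat.
\end{prop}

\begin{proof}
Suppose not, and choose a non-flat cone $V=\lim G_j$ in $\calL^0$ whose spine $S$ has the largest possible dimension. Then all tangent cones of $V$ at points outside $S$ are flat. If $e\notin S$, this would apply to the cone $V_0$ of Lemma \ref{lem:split}, and $V$ would be flat. Hence $e\in S$. Thus $V=C\times S$ with $d:=\dim C\le n-1\le6$, and $d\ge3$ by Lemma \ref{lem:codim2}.

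By Lemma \ref{lem:two}, the density of $V$ is at most $2$ outside $S$. By Lemma \ref{lem:curv}, a subsequence of the $G_j$ converges smoothly, as oriented immersions, on compact subsets of $\R^{n+1}\setminus S$. The limit is stable as an immersion. It follows that $C$ is the cone over a closed oriented immersed minimal hypersurface $\Sigma$ of $S^d$. Multiplying test functions on $C$ by $\chi(y/R)$, with $y\in S$, and letting $R\to\infty$ shows that $C$ is stable. By (1), $\Sigma$ is totally geodesic. Hence $V$ is flat, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seven}}
\begin{proof}
After replacing $u$ by $-u$ if necessary, we may assume that the branch points satisfy $t\le c(1+|x|)$. Let $V=\lim G_j$ be a tangent cone at infinity, where $G_j=R_j^{-1}G$ and $R_j\to\infty$. The branch points of $G_j$ satisfy $t\le c(R_j^{-1}+|x|)$. A fixed small ball about $e$ therefore contains none of them when $j$ is large. By a diagonal argument, the tangent cone of $V$ at $e$ lies in $\calL^0$, and so it is flat by Proposition \ref{prop:unbranched}. By Lemma \ref{lem:split}, $V$ is the sum of this cone and finitely many hyperplanes. Thus $V$ is flat, and $u$ is affine by Lemma \ref{lem:rigid}.
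\end{proof}

\begin{remark}
Suppose that the whole graph, and not only its branching set, lies in $\{t\le c(1+|x|)\}$. Then $e\notin\spt\|V\|$ in the proof above, so $V_0=0$, and $u$ is affine with no restriction on $n$. This extends the one-sided Liouville theorem of Bombieri, De Giorgi and Miranda \cite{BDM69} to two-valued graphs.
\end{remark}

\end{document}
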